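\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\ii}{\mathrm i}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\e}{\mathbf e}
\newcommand{\bm}{\mathbf m}
\newcommand{\bR}{\mathbf R}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\pk}{\prec_K}
\newcommand{\eps}{\varepsilon}

\title{The Rate of Convergence of the Singular Values of Z-Shaped Graph Matrices}
\author{Claude}
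\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai and Potechin found the limiting distribution of the singular values of the Z-shaped graph matrix on $G(n,\frac12)$. We find the exact rate of convergence in their theorem: with probability $1$, the Kolmogorov distance to the limit is $(0.2133\ldots+o(1))\,n^{-1/2}$. This distance is attained at singular values of order $n^{-3/4}$, where the limiting distribution stops being accurate and another explicit law takes over. Away from the endpoints of the spectrum, the error is at most $n^{-1+o(1)}$.
\end{abstract}

\tableofcontents

\section{Introduction}

A graph matrix is a random matrix whose entries are polynomials in the edge variables of a random graph, arranged according to a small pattern called a shape. These matrices are the building blocks of sum of squares lower bounds for average case problems \cite{BHKKMP}. Their norms were estimated up to polylogarithmic factors by Ahn, Medarametla and Potechin \cite{AMP} (see also \cite{RT,BLNH}), and recently up to constant factors by Xu, Fu, Qiao and Tao \cite{XFQT}.

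Much less is known about their spectra. Cai and Potechin \cite{CP20} proved an analogue of the semicircle law for the Z-shape, and then extended it to multi-layer Z-shapes and other input distributions \cite{CP22}. Potechin and Xu \cite{PX} found the limiting spectra of another family of graph matrices. These results describe the spectrum at constant scale, and to our knowledge no rate of convergence was known for the distribution function in \cite{CP20}. Estimates at small scales exist for polynomials in independent Wigner matrices \cite{EKN}, but they do not apply here, as the Z-shaped graph matrix has fewer random bits than rows.

In this paper we determine the rate, including its leading constant.

\subsection{Definitions}

Let $A$ be the $\pm1$ adjacency matrix of a $G(n,\frac12)$ graph, with zero diagonal. An event holds \emph{with high probability} (w.h.p.) if, for every $D$, it fails with probability at most $n^{-D}$ once $n$ is large.

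\begin{defn}[Z-shaped graph matrix]
The rows and columns of $M_{\alpha_Z}$ are indexed by ordered pairs of distinct vertices. Its entry at $((a_1,a_2),(b_1,b_2))$ is $A_{a_1b_1}A_{a_2b_1}A_{a_2b_2}$ if the four vertices are distinct, and $0$ otherwise. Let $F_n(x)$ be the fraction of the singular values of $\frac1nM_{\alpha_Z}$ which are at most $x$.
\end{defn}

\begin{defn}[The limit and its correction]
Let $\nu_0$ be the symmetric probability measure whose $2p$th moment is $\frac1{2p+1}\binom{3p}{p}$. Let $\nu_t$ be its free convolution with the semicircle law of variance $t$. For $x\ge0$, set $F(x)=\nu_0[-x,x]$ and $\tilde F_n(x)=\nu_{1/n}[-x,x]$.
\end{defn}

The main theorem of \cite{CP20} says that $F_n\to F$ with probability $1$, and gives a formula for $F'$. By that formula, $F'$ is supported on $[0,a]$ with $a=\frac{3\sqrt3}2$, is asymptotic to $\frac{\sqrt3}\pi x^{-1/3}$ at $0$, and is $O(\sqrt{a-x})$ at $a$.

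\begin{defn}[The law near zero]
Let $\Phi_0(\xi)=\frac{3\sqrt3}{2\pi}\xi^{2/3}$. Define $\Phi$ on $[0,\infty)$ by
\[
\xi=\frac{(1+q)\sqrt{1-q}}{q^{3/4}},\qquad \Phi(\xi)=\frac{(3+q)^{3/2}\sqrt{1-q}}{2\pi\sqrt q},\qquad 0<q\le1 .
\]
\end{defn}

\subsection{Our results}

\begin{thm}\label{thm:rate}
Let $q_*=0.8657\ldots$ be the root in $(0,1)$ of $(3+q)^3(1+q)^2(1-q)=27$. With probability $1$,
\[
\lim_{n\to\infty}\sqrt n\,\sup_{x\ge0}|F_n(x)-F(x)|=\frac{3\sqrt{3q_*}}{\pi(1+q_*)(3+q_*)}=0.2133\ldots
\]
More precisely, $\sqrt n\,(F_n-F)(n^{-3/4}\xi)\to\Phi(\xi)-\Phi_0(\xi)$ uniformly in $\xi\ge0$.
\end{thm}

In particular, the number of singular values below $n^{-3/4}\xi$ is $(\Phi(\xi)+o(1))n^{3/2}$, whereas $F$ predicts $\Phi_0(\xi)n^{3/2}$. Since $\Phi'(0)=2/\pi$, the singularity of $F'$ at $0$ is cut off at this scale. We deduce Theorem \ref{thm:rate} from the following.

\begin{thm}\label{thm:corrected}
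There is a $c>0$ such that w.h.p.\ $\sup_{x\ge0}|F_n(x)-\tilde F_n(x)|\le n^{-1/2-c}$.
\end{thm}

In the interior of the spectrum the convergence is much faster.

\begin{thm}\label{thm:bulk}
For every $\eps>0$, w.h.p.\ $\sup_{\eps\le x\le a-\eps}|F_n(x)-F(x)|\le n^{-1+\eps}$.
\end{thm}

\begin{rmk}
The order $1/n$ is the natural one in Theorem \ref{thm:bulk}, as the second moments of $F_n$ and $F$ are $(n-2)(n-3)/n^2$ and $1$. We do not find the best $c$ in Theorem \ref{thm:corrected}, and we do not treat multi-layer Z-shapes.
\end{rmk}

\subsection{Proof overview and paper outline}

In Section \ref{sec:tech} we write $\frac1nM_{\alpha_Z}$, up to a permutation of its columns, as $wsw-n^{-1/2}sws$ for two simple operators $w$ and $s$. The second term enforces $a_1\ne b_2$. It disappears in the limit, but it is the source of the semicircular correction in $\tilde F_n$. We then reduce Theorems \ref{thm:corrected} and \ref{thm:bulk} to a \emph{local law}, which is an estimate on a resolvent close to the real axis.

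In Section \ref{sec:vertex} we remove one vertex from the graph. The rest of the graph acts on this vertex through a matrix of size $O(n)$, which differs from a constant by an error $\Delta$. We show that if the operator norm of $\Delta$ is small at one scale, then its rows are small at a somewhat finer scale. In Section \ref{sec:edge} we flip single edges to show that its operator norm is then small too. In Section \ref{sec:local} we iterate these two steps. In Section \ref{sec:zero} we analyze $\nu_{1/n}$ near $0$ and prove Theorem \ref{thm:rate}.

Several of our tools are borrowed. Linearization is used as in \cite{HT,EKN}, Schur complements as in the local semicircle law \cite{EYY,BGK}, and the induction on scales as in \cite{KY}. Lemma \ref{lem:stein} adapts the exchangeable pair argument of Paulin, Mackey and Tropp \cite{PMT}, whose inequalities were applied to graph matrices in \cite{RT}.

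\section{Techniques}\label{sec:tech}

\subsection{Notation and concentration inequalities}

We write $X\lesssim Y$ if $|X|\le CY$ (w.h.p., when these are random), and $X\asymp Y$ if $X\lesssim Y\lesssim X$. We write $X\prec Y$ if for every $\eps>0$ we have $|X|\le n^\eps Y$ w.h.p. All bounds are uniform in the parameters, so they may be used for polynomially many indices at once.

A superscript $(j)$ means that the vertex $j$ is deleted. To allow for this, \emph{our resolvent estimates are proved for graphs with $n-O(1)$ vertices}, with $n$ kept in all normalizations. A superscript $e$ means that the sign of the edge $e$ is flipped. This preserves the distribution, so our bounds also hold for flipped graphs. Let $\Sigma_j$ be the diagonal matrix with entries $(A_{jc})_c$.

For matrices indexed by vertices, $\tr=\frac1n\Tr$ and $\|Y\|_2=n^{-1/2}\|Y\|_\HS$. On a block matrix, $\tr$ acts on each block. For an operator $Y$ on $\C^n\otimes\C^n$, let $Y_{il}=(Y_{(i,c),(l,d)})_{c,d}$. The partial trace $\cE Y$ and the partial transpose $Y^\Gamma$ are
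\[
\cE Y=\frac1n\sum_iY_{ii},\qquad (Y^\Gamma)_{li}=Y_{il}.
\]
Let $\sigma=(\sigma_p)$ be independent uniform signs, and let $Jz=n^{-1/2}\sigma\otimes z$. We use four standard facts, in which all dimensions and norms are at most polynomial in $n$.
\begin{enumerate}
\item[(C1)] A polynomial $X(\sigma)$ of bounded degree with values in a Hilbert space satisfies $\|X\|\prec(\E\|X\|^2)^{1/2}$. This is hypercontractivity \cite{OD}.
\item[(C2)] If $X(\sigma)$ has values in a Hilbert space and $\sum_p\|X-X^p\|^2\prec\gamma^2$, where $X^p$ has $\sigma_p$ flipped, then $\|X-\E X\|\prec\gamma$. This is the Efron--Stein inequality together with its moment version \cite{BBLM} for $\|X-\E X\|$.
\item[(C3)] $\|\sum_p\sigma_pX_p\|\prec\|\sum_pX_pX_p^*\|^{1/2}+\|\sum_pX_p^*X_p\|^{1/2}$.
\item[(C4)] $\|J^TYJ-\cE Y\|\prec n^{-1}(\|Y\|+\|Y^\Gamma\|)+n^{-1/2}\|\cE(YY^*+Y^*Y)\|^{1/2}$.
\end{enumerate}
The last two are the noncommutative Khintchine inequalities of orders one and two, for coefficients independent of $\sigma$ \cite{HP,BLNH}.

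\begin{lemma}\label{lem:stein}
Let $Y=Y_0+\sum_eU_e$ be matrices depending on $A$, with polynomially bounded dimensions and norms, such that $U_e^e=-U_e$. Suppose that $\|Y_0\|\prec\gamma_0$, that $\|\sum_eU_eU_e^*\|+\|\sum_eU_e^*U_e\|\prec\gamma_1^2$, and that the same expression with $Y-Y^e$ in place of $U_e$ is $\prec\gamma_2^2$. If the $\gamma_i$ are deterministic and lie in $[n^{-C},n^C]$, then $\|Y\|\prec\gamma_0+\sqrt{\gamma_1\gamma_2}$.
\end{lemma}
\begin{proof}
By Hermitian dilation we may assume that all the matrices are Hermitian. For $p\in\mathbb N$,
\[
\E\Tr Y^{2p}=\E\Tr Y_0Y^{2p-1}+\tfrac12\sum_e\E\Tr U_e\big(Y^{2p-1}-(Y^e)^{2p-1}\big).
\]
Expand the last trace in eigenbases of $Y$ and $Y^e$, and use $|s^{2p-1}-t^{2p-1}|\le2p|s-t|(s^{2p-2}+t^{2p-2})$. This bounds it by
\[
p\Tr\Big[\Big(\tfrac{\gamma_2}{\gamma_1}U_e^2+\tfrac{\gamma_1}{\gamma_2}(Y-Y^e)^2\Big)\big(Y^{2p-2}+(Y^e)^{2p-2}\big)\Big].
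\]
The two terms in the second factor contribute equally in expectation. After summing over $e$, Young's inequality gives $\E\Tr Y^{2p}\prec n^C(\gamma_0+\sqrt{\gamma_1\gamma_2})^{2p}$, where $n^C$ is the dimension. Now take $p$ large.
\end{proof}

\subsection{Expressing $M_{\alpha_Z}$ using two operators}

An \emph{arc} is an ordered pair $y=(j,c)$ of distinct vertices, and $\bar y=(c,j)$. Let $\mathcal D$ be the set of arcs. Operators on $\C^{\mathcal D}$ are extended by zero to $\C^n\otimes\C^n$. Let $O_j=\{(j,c)\}_c$ and $I_j=\{(c,j)\}_c$, both indexed by $c\neq j$. The \emph{star} of $j$ is $O_j\cup I_j$. Sets of arcs used as subscripts denote submatrices.

\begin{defn}
Let $W=A/\sqrt n$. Let $w$ be the operator on $\C^{\mathcal D}$ which acts on each $I_j$ as $W^{(j)}$. Let $(s\psi)(j,c)=A_{jc}\psi(c,j)$, and let $v=sws$, which acts on each $O_j$ as $\Sigma_jW^{(j)}\Sigma_j$.
\end{defn}

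\begin{lemma}
The singular values of $\frac1nM_{\alpha_Z}$ are the absolute values of the eigenvalues of $H=wsw-n^{-1/2}v$.
\end{lemma}
\begin{proof}
The entry of $wsw$ at $((a_1,a_2),(b_2,b_1))$ is $\frac1nA_{a_1b_1}A_{a_2b_1}A_{a_2b_2}$. This is the entry of $\frac1nM_{\alpha_Z}$ at $((a_1,a_2),(b_1,b_2))$ unless $a_1=b_2$. The entries with $a_1=b_2$ form $n^{-1/2}v$.
\end{proof}

\begin{defn}[Parameters]
Let $\lambda\in[n^{-1/4},1]$, $h\in[0,a]$, $\tau\in(0,2]$, and $\beta=n^{-1/2}/\lambda$. These are \emph{admissible} if $h+\tau+\beta^2\ge\lambda^2$ and either $h\le\lambda^2$ or $\lambda=1$. We always assume this. Set
\[
\delta=\lambda^2+\tau,\quad k=n\delta,\quad \mu=\beta/\sqrt\delta,\quad \kappa=a-h+\tau,\quad \Psi=(n\tau)^{-1/2},
\]
\[
L=\begin{pmatrix}-h-\beta v&w\\ w&-\lambda s\end{pmatrix},\qquad G=G(\tau)=(L-\ii\tau)^{-1}=\begin{pmatrix}G^{11}&G^{12}\\G^{21}&G^{22}\end{pmatrix}.
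\]
\end{defn}

Note that $\beta\le\lambda\le\sqrt\delta$, $\beta^2\le n^{-1/2}\le\delta$ and $k^{-1/2}\le\Psi$. The matrix $G$ is normal and $G^T=G$. Comparing eigenvalues gives
\begin{equation}\label{eq:dyadic}
|G(\tau)|\le C+C\sum_{t=2^p\tau<1,\ p\ge0}\im G(t).
\end{equation}

\subsection{The deterministic approximation}

Our approximation to the diagonal of $G^{\alpha\alpha}$ is $m_\alpha$, where $m_1\in\C^+$ solves
\begin{equation}\label{eq:m}
-\frac1{m_1}=\omega_1+m_2,\qquad m_2=\frac u{\lambda^2-u^2},\qquad u=m_1+\ii\tau,\qquad\omega_1=h+\ii\tau+\beta^2m_1 .
\end{equation}
Let $\omega_2=\ii\tau-\lambda^2/u$ and $\zeta=\sqrt{\omega_1\omega_2}\in\C^+$. Define
\[
R=\begin{pmatrix}-\omega_1&W\\W&-\omega_2\end{pmatrix}^{-1}=\frac1{W^2-\zeta^2}\begin{pmatrix}\omega_2&W\\W&\omega_1\end{pmatrix},\qquad r=(W-\ii\delta)^{-1},\qquad\phi=\sqrt\delta\,|r| .
\]
For a function of $W$, let $\langle\cdot\rangle$ be its average under the semicircle law. The next lemma is proved in Appendix \ref{app:det}.

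\begin{lemma}\label{lem:det}
Equation \eqref{eq:m} has a unique solution $m_1\in\C^+$, and $\langle R\rangle=\diag(m_1,m_2)$. If $\kappa\ge n^{-1/2}$ and $n$ is large, then:
\begin{enumerate}
\item $|m_1|,|m_2|,|u|\asymp1$, $|\omega_1|,|\omega_2|\asymp\delta$, and $\im m_1,\im m_2\gtrsim\sqrt\kappa$.
\item Either $\im\zeta\gtrsim\delta$, or $\zeta$ is at distance $\gtrsim1$ from $[-2,2]$.
\item $|1-\chi|\gtrsim\sqrt\kappa$, where $\chi=\beta^2\langle(R^{11})^2\rangle+\lambda^2u^{-2}\langle(R^{12})^2\rangle$.
\end{enumerate}
\end{lemma}

We use the local semicircle law \cite{EYY,BGK} in the following form. W.h.p.\ $\|W\|\le2+o(1)$. For bounded $z$ with $\eta=\operatorname{dist}(z,[-2,2])\gtrsim n^{-1/2}$, the matrix $(W-z)^{-1}-\langle(W-z)^{-1}\rangle$ has entries $\prec(n\eta)^{-1/2}$ and normalized trace $\prec(n\eta)^{-1}$.

Call a function of $W$ \emph{tame} if its norm is $\lesssim\delta^{-1/2}$ and its columns have norm $\prec1$. The blocks of $R$ are bounded linear combinations of $(W\pm\zeta)^{-1}$. So, using partial fractions and Cauchy's formula for products, we have:
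\begin{enumerate}
\item[(W1)] If $C$ is a block of $R$, or $\delta$ times a product of two blocks, then the entries of $C-\langle C\rangle$ are $\prec k^{-1/2}$, and $\tr C-\langle C\rangle\prec1/k$.
\item[(W2)] $|r_{cc}|\asymp1$, $(|r|)_{cc}\prec1$ (argue as in \eqref{eq:dyadic}), and $\phi$ is tame. Each block of $\sqrt\delta R$ is $\phi$ times a bounded function of $W$.
\end{enumerate}

\subsection{Proving Theorems \ref{thm:corrected} and \ref{thm:bulk} via a local law}

Let $\cN(h,\tau)=\frac1{\pi n^2}\im\Tr\log(\ii\tau-L)$, a smoothed count of the positive eigenvalues of $L$. Sections \ref{sec:vertex}--\ref{sec:local} prove the following.

\begin{thm}[Local law]\label{thm:local}
There is a $c_0\in(0,\frac1{20})$ with the following property. Suppose that either
\begin{enumerate}
\item[(I)] $\theta=\frac1{10}$, $a-h\ge n^{-2/5}$ and $\tau\ge n^{-1/2-c_0}$, or
\item[(II)] $\theta>0$ is any constant, $\lambda\ge\theta$, $a-h\ge\theta$ and $\tau\ge n^{-1+\theta}$.
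\end{enumerate}
Then, for $\alpha=1,2$,
\[
n^{-2}\Tr G^{\alpha\alpha}\lesssim1,\qquad n^{-2}\E\Tr G^{\alpha\alpha}-m_\alpha\lesssim\frac{n^\theta}{n\lambda\tau\sqrt\kappa},\qquad \cN-\E\cN\lesssim\frac{n^\theta}{n\lambda}.
\]
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:corrected} and \ref{thm:bulk}]
Given $0\le x\le a-n^{-2/5}$, take $\lambda=\min\{1,\max(x,n^{-3/4})^{1/3}\}$ and $h=x/\lambda$. This is admissible for all $\tau$. The matrix $L$ is congruent to $\diag((H-x)/\lambda,-\lambda s)$, and half of the eigenvalues of $s$ are negative. Let $p(x)$ be the fraction of the eigenvalues of $H$ which exceed $x$. For real $t$ we have $|\frac1\pi\arg(\ii\tau-t)-1_{t>0}|\lesssim\tau/|t-\ii\tau|$. Hence, by \eqref{eq:dyadic} and Theorem \ref{thm:local},
\[
\cN(h,\tau)-\tfrac12-p(x)\lesssim n^{-1}+\tau n^{-2}\Tr|G|\prec\tau .
\]
We compare $\cN$ with
\[
\cN_0=\tfrac1\pi\im\Big[\log(\omega_1+m_2)+\tfrac12\log(u+\lambda)+\tfrac12\log(u-\lambda)+m_1m_2+\tfrac12\beta^2m_1^2\Big].
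\]
By \eqref{eq:m}, the bracket is stationary in $m_1$ and $m_2$. So $\partial_\tau\cN_0=-\frac1\pi\re(m_1+m_2)$ and $\partial_h\cN_0=-\frac1\pi\im m_1$. The same formulas hold for $\cN$, with $n^{-2}\Tr G^{\alpha\alpha}$ in place of $m_\alpha$. As $\tau\to0$, each limit point of $m_1/\lambda$ lies in $\C^+$ by Lemma \ref{lem:det}, and it solves \eqref{eq:nu} with $z=x$ and $t=1/n$. Therefore Lemma \ref{lem:potential} gives $\cN_0(h,\tau)=\frac12+\nu_{1/n}(x,\infty)+O(\tau)$.

At $h=0$, replacing $A$ by $-A$ negates $L$, so $\E\cN=1+O(1/n)$. There $m_1$ is purely imaginary by uniqueness, so $\cN_0=1$. Keeping $\lambda$ fixed, integrate the derivatives of $\E\cN-\cN_0$ from $(0,2)$ to $(h,2)$ and then to $(h,\tau)$. All points on this path are admissible, and we obtain
\[
p(x)-\nu_{1/n}(x,\infty)\prec\tau+\frac{n^\theta}{n\lambda\sqrt{a-h}} .
\]
Since $H$ and $-H$ have the same distribution, the same bound holds for $F_n(x)-\tilde F_n(x)$. It holds for all these $x$ simultaneously, by monotonicity and a union bound over a fine grid.

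In case (I), take $\tau=n^{-1/2-c_0}$ and note that $\lambda\sqrt{a-h}\ge n^{-1/4}$. By Lemma \ref{lem:difference}, $1-\tilde F_n(a-n^{-2/5})\lesssim n^{-3/5}$, so monotonicity covers $x>a-n^{-2/5}$. This proves Theorem \ref{thm:corrected}. Case (II) with small $\theta$, together with Lemma \ref{lem:difference}, proves Theorem \ref{thm:bulk}.
\end{proof}

\section{Removing a vertex}\label{sec:vertex}

In Sections \ref{sec:vertex} and \ref{sec:edge} we assume that $n\tau\kappa\ge1$. Then $\kappa\ge n^{-1/2}$ and $\Psi\lesssim1$.

\subsection{The resolvent on a star}

Let $\iota_1,\iota_2$ be the inclusions of the two summands of $\C^{\mathcal D}\oplus\C^{\mathcal D}$. The term $\beta v$ requires a third map, $\iota_3=-\mu\,\iota_1s$. For $\alpha,\gamma\le3$, set
\[
G^{\alpha\gamma}=\iota_\alpha^TG\iota_\gamma,\qquad g^{\alpha\gamma}=\cE G^{\alpha\gamma},\qquad\bm=\diag(m_1,m_2,\mu^2m_1).
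\]
Fix a vertex $j$. Write $\sigma_c=A_{jc}$, $\Sigma=\Sigma_j$, $\hat G=G^{(j)}$, $\hat g=g^{(j)}$, $\tilde W=\Sigma W^{(j)}\Sigma$ and $\tilde R=\Sigma R^{(j)}\Sigma$. Let $S=S_j$ send four vectors $(p_1,p_2,p_3,p_4)$ to the vector which is $(p_2,p_1)$ on $O_j$ and $\sqrt\delta(\Sigma p_3,\Sigma p_4)$ on $I_j$. Define
\[
\cJ=(\iota_1J,\iota_2J,\iota_3J,0),\qquad B=S^TGS,\qquad \Delta=\cJ^T\hat G\cJ-\bm,
\]
where $3\times3$ block matrices are padded with zeros.

Outside the star of $j$, the matrix $L$ equals $L^{(j)}$. The block of $L$ mapping the star to its complement is $\cJ S^T$. So the Schur complement formula gives
\begin{equation}\label{eq:B}
B=(f^{-1}-\Delta)^{-1}=f(1+\Delta B),\quad
f^{-1}=\begin{pmatrix}-u&0&0&-\lambda/\sqrt\delta\\0&-h-\ii\tau-m_2-\beta\tilde W&0&0\\0&0&-\omega_1/\delta&\tilde W/\delta\\-\lambda/\sqrt\delta&0&\tilde W/\delta&-\ii\tau/\delta\end{pmatrix},
\end{equation}
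and, on the arcs outside the star,
\begin{equation}\label{eq:outside}
S^TG=-B\cJ^T\hat G,\qquad G=\hat G+\hat G\cJ B\cJ^T\hat G .
\end{equation}
Inverting, we find $f^{11}=-u^{-1}+\lambda^2u^{-2}\tilde R^{22}$ and $f^{22}=m_1+\beta m_1^2\tilde W+O(\beta^2)$. The last two block rows of $f$ are
\begin{equation}\label{eq:f}
\sqrt\delta\,\tilde R\,C_0,\qquad\text{where }C_0=\begin{pmatrix}0&0&\sqrt\delta&0\\-\lambda/u&0&0&\sqrt\delta\end{pmatrix}.
\end{equation}
In particular $\|f\|\lesssim1$.

\subsection{A priori bounds}

\begin{defn}
Fix $\lambda$ and $h$. We call $\tau_1\le1$ \emph{good} if w.h.p.\ $\|\Delta\|=o(1)$, uniformly over $j$ and admissible $\tau\in[\tau_1,1)$. Thus $\tau_1=1$ is good.
\end{defn}

Until the end of Section \ref{sec:edge}, we assume that $\tau_1$ is good and that $\tau\ge\tau_1/K$, where $K\geq1$. We write $X\pk Y$ if $X\prec K^CY$ for an absolute constant $C$. We will constantly use the inequalities
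\begin{equation}\label{eq:CS}
\|X^*GY\|\le\||G|^{1/2}X\|\,\||G|^{1/2}Y\|,\qquad\|GY\|\le\tau^{-1/2}\||G|^{1/2}Y\| .
\end{equation}
They remain true if the Hilbert--Schmidt norm is used on the left and in the last factor.

\begin{lemma}\label{lem:apriori}
\begin{enumerate}
\item[(a)] $\|S^T|G|S\|\pk1$. Thus $\||G|_{O_j,O_j}\|\pk1$, $\||G|_{I_j,I_j}\|\pk1/\delta$, and all entries of $|G|$ are $\pk1$.
\item[(b)] $\|\cE|G|^{\alpha\alpha}\|$, $n^{-1}\|(|G|^{\alpha\alpha})^\Gamma\|$ and $\|J^T|\hat G|^{\alpha\alpha}J\|$ are $\pk1$ for $\alpha=1,2$, and $\pk\mu^2$ for $\alpha=3$. Thus $\|B\|,\|g\|,\|\Delta\|\pk1$ and $\|\Delta^{3\alpha}\|\pk\mu$.
\item[(c)] $\|(\phi^{(j)})^{-1}G_{I_j,\cdot}\|\pk\tau^{-1/2}$.
\item[(d)] If $h\le1$, then $\im(\hat g^{\alpha\gamma})_{\alpha,\gamma\le2}\gtrsim1/K$.
\item[(e)] $\tr(g-\hat g)\lesssim\Psi^2$ and $\|g-\hat g\|_2\pk\Psi$.
\item[(f)] If $\lambda\gtrsim1$ and $\xi$ is a column of a block of $R$, then $\||G|^{1/2}\iota_\alpha(\xi\otimes I)\|\pk1$ for $\alpha=1,2$.
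\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tau_2=\max(\tau,\tau_1)$. Then $|G|\le K|G(\tau_2)|$, and we apply \eqref{eq:dyadic} at $\tau_2$. At each scale $t$ in the sum, $\|B\|\lesssim1$ by \eqref{eq:B}. Since $\delta$ increases with the scale, this proves (a).

By \eqref{eq:B} and \eqref{eq:f}, $\Sigma G_{I_j,I_j}\Sigma=\tilde R+\tilde RC_0(\Delta+\Delta B\Delta)C_0^T\tilde R$. Also $\im R=R\diag(\im\omega_\alpha)R^*$. By (W2),
\begin{equation}\label{eq:inblock}
\im G_{I_j,I_j}\le C\big(1+\|\Delta+\Delta B\Delta\|\big)(\phi^{(j)})^2 .
\end{equation}

The first bound in (b) follows from (a) if $\alpha\le2$. For $\alpha=3$ we have $\cE|G|^{33}=\frac{\mu^2}n\sum_j\Sigma_j|G|^{11}_{I_j,I_j}\Sigma_j$, and we use \eqref{eq:inblock} at each scale $t$. Since $r^{(j)}=r-r\e_j\e_j^Tr/r_{jj}$,
\[
\frac1n\sum_j\Sigma_j(\phi^{(j)})^2\Sigma_j\le2\delta\,(rr^*)\circ W^2+C(W\circ r)(W\circ r)^*,
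\]
where $\circ$ is the entrywise product. The right side has norm $\prec1$, by (W2) and Schur's bound $\|X\circ Y\|\le\|X\|\max_c(|Y|)_{cc}$ for normal $Y$. The second bound in (b) follows from (a), because $\|Y^\Gamma\|/n$ is at most both $\max\|Y_{O_i,O_l}\|$ and $\max\|Y_{I_c,I_d}\|$, and $s$ exchanges $I_c$ with $O_c$. The third follows from the first two for $\hat G$, by (C4) and $|\hat G|^2\le|\hat G|/\tau$.

Part (c) follows from \eqref{eq:inblock} and $\tau GG^*=\im G$. Part (d) is clear if $\tau_2\ge1$, as $\im\hat G\gtrsim\tau$. Otherwise $\im\hat G\ge K^{-1}\im\hat G(\tau_2)$. At scale $\tau_2$, the matrix $\im(J^T\hat G^{\alpha\gamma}J)_{\alpha,\gamma\le2}$ is always nonnegative and is $\gtrsim1$ w.h.p., and we average it over $\sigma$. For (e), $G-\hat G$ has rank $O(n)$ and norm at most $2/\tau$. So $g-\hat g$ has trace norm $O(1/\tau)$, while its operator norm is $\pk1$.

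For (f), say that $\xi$ is the $j$th column. The part of $\xi\otimes I$ with values in the star of $j$ is covered by (a). By the Schur formula for $R$, the remainder is a bounded combination of maps $X=(R'\otimes I)J$, with $R'$ a block of $R^{(j)}$. Conjugating $|\hat G|^{\alpha\alpha}$ by $R'\otimes I$ multiplies our bounds on its partial trace and on the right side of (C4) by at most $\|R'\|^2\lesssim1$. So $\||\hat G|^{1/2}\iota_\alpha X\|\pk1$. Now \eqref{eq:outside} gives $\|X^*G^{\alpha\alpha}(t)X\|\pk1$ for $t\ge\tau$, and \eqref{eq:dyadic} finishes the proof.
\end{proof}

By \eqref{eq:CS}, we also have, for all unit vectors $z$,
\begin{equation}\label{eq:ward}
\|G_{O_j,\cdot}\|^2\pk\frac1\tau,\quad\|G_{I_j,\cdot}\|^2\pk\frac1{\delta\tau},\quad\|G\iota_\alpha(I\otimes z)\|_\HS^2\pk\frac n\tau,\quad\|G\|_\HS^2\pk\frac{n^2}\tau .
\end{equation}

\subsection{Estimating the rows of $\Delta$}

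The main result of this section is the following.

\begin{thm}\label{thm:rows}
There is an absolute constant $C_1$ such that, if $n\tau\kappa\ge n^\eps K^{C_1}$ for a fixed $\eps>0$, then
\[
\|g-\bm\|_2+\max_c\|\e_c^T\Delta\|\pk\Psi,\qquad \E\tr g^{\alpha\alpha}-m_\alpha\pk\frac1{n\lambda\tau\sqrt\kappa}\quad(\alpha=1,2).
\]
\end{thm}

Let $\Theta=\Psi+\|g-\bm\|_2$. By Lemma \ref{lem:apriori}(e), $\Theta^{(j)}\pk\Theta$. Write $\Delta=\bar\Delta+Z$, where
\[
\bar\Delta=\hat g-\bm,\qquad Z^{\alpha\gamma}=\frac1n\sum_{i\ne l}\sigma_i\sigma_l\hat G^{\alpha\gamma}_{il}.
\]
The rows of $G$ have norm $\pk\tau^{-1/2}$, so (C1) gives $\|\e_c^TZ\|\pk\Psi$.

Let $P(p_1,\dots,p_4)=(\delta^{-1/2}p_3,\delta^{-1/2}p_4,-\mu p_2)$. The rows of $\iota_1^TG,\iota_2^TG,\iota_3^TG$ indexed by $I_j$ form the matrix $\Sigma PS^TG$. Let $\Lambda=Pf$ and $f_0=\diag(-1/u,m_1,0,0)$. By \eqref{eq:f} and the formulas preceding it, every block of $\Lambda$ has the form $\Sigma\psi\Sigma$, and every block of $f-f_0$ has the form $\sqrt\delta\,\Sigma\psi\Sigma$, with $\psi$ a tame function of $W^{(j)}$. Finally, let $\Pi=\diag(1,1,\sqrt\delta\,\Sigma\phi^{(j)}\Sigma,0)$.

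The norm of $\Lambda$ can be as large as $\delta^{-1/2}$. The next lemma shows that the signs $\Sigma$ prevent this loss, although $Z$ depends on the same signs.

\begin{lemma}\label{lem:signs}
If $N$ is independent of $\sigma$ and $\|N\|\pk1$, then
\[
\|\Lambda NZf\|_2+\|\Lambda Z\Pi\|_2+|\tr\Lambda Z\Lambda^T|\pk\Psi,\qquad\|\Lambda\bar\Delta\|_2\pk\Theta .
\]
\end{lemma}
\begin{proof}
The second bound follows from (C1), since $\E_\sigma\|\psi\Sigma Y\|_\HS^2=\sum_c\|\psi\e_c\|^2\|\e_c^TY\|^2$. For the first, let $N$ now denote a single block. We claim that
\begin{equation}\label{eq:signs}
\|\psi\Sigma NZ^{\alpha\gamma}\|_\HS^2\pk1/\tau\qquad\text{if $\gamma\le2$, or if $\alpha=\gamma=3$ and $N=I$.}
\end{equation}
This matrix is $\frac1n\sum_c\sum_{i\ne l}\sigma_c\sigma_i\sigma_l\,\psi\e_c\e_c^TN\hat G^{\alpha\gamma}_{il}$. The terms with $c\notin\{i,l\}$ have second moment $\pk n^{-2}\|\hat G\|_\HS^2\pk1/\tau$. The other terms have second moment
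\[
\lesssim\frac1{\delta n^2}\sum_c\Big(\sum_l\|\e_c^TN\hat G^{\alpha\gamma}_{cl}\|^2+\sum_i\|\e_c^TN\hat G^{\alpha\gamma}_{ic}\|^2\Big).
\]
The sum over $l$ is $\pk1/(\delta\tau)$ by \eqref{eq:ward}. If $\gamma\le2$, then by \eqref{eq:CS} the sum over $i$ is at most $n\|N\|^2\|\cE|\hat G|^{\alpha\alpha}\|\,\||\hat G|_{O_c,O_c}\|\pk n$. In the other case it is at most $\|\hat G_{O_c,I_c}\|_\HS^2\le\||\hat G|_{O_c,O_c}\|\Tr|\hat G|_{I_c,I_c}\pk n$. Since $n\delta^2\ge1$ and $\delta\ge\tau$, (C1) gives \eqref{eq:signs}.

For $\gamma=3$ and general $\alpha,N$, we use $\|\psi\|\lesssim\delta^{-1/2}$ and transpose:
\[
\|\psi\Sigma NZ^{\alpha3}\sqrt\delta\,\Sigma\psi'\|_2\pk\|\psi'\Sigma Z^{3\alpha}\|_2\pk\Psi .
\]
This covers the third block row of $f$ and of $\Pi$. For the trace, each term or its transpose is covered by \eqref{eq:signs} and $\|\Lambda\|_2\prec1$.
\end{proof}

\subsubsection{The diagonal entries of $g$}

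Let $g_{jd}$ be the $3\times3$ matrix $(g^{\alpha\gamma}_{jd})$, and let $\Omega=\tr g-\bm$. For a $3\times3$ matrix $\Omega$, define
\[
\mathcal L\Omega=\langle\Lambda_0\Omega\Lambda_0^T\rangle,\qquad\Lambda_0=\begin{pmatrix}-\lambda R^{12}/u&0&\sqrt\delta R^{11}\\-\lambda R^{22}/u&0&\sqrt\delta R^{21}\\0&-\mu m_1&0\end{pmatrix}.
\]

\begin{lemma}\label{lem:diagonal}
We have $g_{jj}-\bm\pk\Psi+\kappa^{-1/2}\Theta^2$, and
\begin{equation}\label{eq:diagonal}
g_{jj}-\bm-\mathcal L\Omega-\tr\Lambda Z\Lambda^T\pk\Theta^2 .
\end{equation}
\end{lemma}
\begin{proof}
Observe that $g^{\alpha\gamma}_{jd}=\tr G^{\alpha\gamma}_{I_j,I_d}$. Hence
\[
g_{jj}=\tr PBP^T=\tr PfP^T+\tr\Lambda(\bar\Delta+Z)\Lambda^T+\tr\Lambda\Delta B\Delta\Lambda^T .
\]
By (W1), $\Tr W=0$ and $\mu^2\beta^2\le1/k$, the first term differs from $\bm$ by $\prec1/k$. By \eqref{eq:f} and the formula for $R$, the upper left $3\times3$ corner of $f$ is $\Pi f'\Pi$ with $\|f'\|\lesssim1$. So that corner of $B=f+f(\Delta+\Delta B\Delta)f$ is $\Pi B'\Pi$ with $\|B'\|\pk1$. The last term is therefore $\pk\|\Lambda\Delta\Pi\|_2^2\pk\Theta^2$.

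Each entry of $\tr\Lambda Y\Lambda^T$ is a sum of terms $\tr(\Sigma C\Sigma Y^{\alpha\gamma})$, where $C$ is a product of two blocks of $\Sigma\Lambda\Sigma$. Let $\bar C$ be the corresponding coefficient of $\mathcal L$. By (W1) and $\mu\beta\le k^{-1/2}$, the entries of $C-\bar C$ are $\prec k^{-1/2}$. So (C1) gives $\tr\Lambda\bar\Delta\Lambda^T-\mathcal L(\tr\bar\Delta)\pk k^{-1/2}\Theta$. Together with Lemma \ref{lem:apriori}(e), this proves \eqref{eq:diagonal}.

We claim that $\tr\Lambda Z\Lambda^T\pk\sqrt\kappa\,\Psi$. For $h\le1$ this is in Lemma \ref{lem:signs}. For $h>1$ we have $\lambda=1$, so $\hat G$ has norm $\pk1$ on each star, and it suffices to prove the bound $n^{-1/2}$. Write
\begin{equation}\label{eq:linear}
\tr(\Sigma C\Sigma Z^{\alpha\gamma})=n^{-2}\sum_{c,d}\sum_{i\ne l}C_{dc}\,\sigma_c\sigma_d\sigma_i\sigma_l\,\hat G^{\alpha\gamma}_{(i,c),(l,d)},
\end{equation}
where $i\ne c$ and $l\ne d$. There are four kinds of terms.
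\begin{enumerate}
\item Those with $c=d$ have second moment $\lesssim n^{-4}\|\sum_cC_{cc}\hat G^{\alpha\gamma}_{I_c,I_c}\|_\HS^2\pk1/n$.
\item Those with four distinct indices have second moment $\prec n^{-5}\|\hat G\|_\HS^2\pk n^{-2}$.
\item Those with $l=c$ and $i\ne d$ have second moment $\prec n^{-4}\sum_c\|\hat G^{\alpha\gamma}_{I_c,O_c}\|_\HS^2\pk n^{-2}$. The case $i=d$, $l\ne c$ is symmetric.
\item Those with $l=c$ and $i=d$ are constant, and their sum is $\pk k^{-1/2}$.
\end{enumerate}
The claim follows from (C1).

Let $\Omega'=\Omega-\mathcal L\Omega$. Averaging \eqref{eq:diagonal} over $j$ gives $\Omega'\pk\sqrt\kappa\,\Psi+\Theta^2$. Now $\Omega$ is symmetric, and $\Omega^{33}=\mu^2\Omega^{11}$ because $s^2=1$. Also $R^{11}$ and $R^{22}$ are even in $W$, while $R^{12}$ is odd. So, with deterministic coefficients,
\begin{gather}
\Omega'^{11}=(1-\chi)\Omega^{11},\qquad\Omega'^{22}=\Omega^{22}+O(1)\Omega^{11},\label{eq:stability}\\
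\Omega'^{12}=\Omega^{12}+O(1)\Omega^{13},\qquad\Omega'^{13}=\Omega^{13}+O(\beta)\Omega^{23},\qquad\Omega'^{23}=\Omega^{23}+O(\beta)\Omega^{12}.\notag
\end{gather}
By Lemma \ref{lem:det}, $\Omega\lesssim\kappa^{-1/2}|\Omega'|$. Substituting this into \eqref{eq:diagonal} completes the proof.
\end{proof}

\subsubsection{The off-diagonal entries of $g$}

\begin{lemma}\label{lem:offdiagonal}
Let $\mathbf g_j=(g_{jd})_{d\ne j}$. Then $\|\mathbf g_j\|\pk\Theta$. Moreover, for any deterministic $\eta\in[\frac1n,\frac12]$,
\[
\|\mathbf g_j\|\pk\eta^{-2}\Psi+\eta\Theta+\Theta^2 .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:outside}, $\mathbf g_j=-\cT(\Sigma PB)$, where $\cT(Y)=\big(\tr[Y(\cJ^T\hat G\iota_\gamma)_{\cdot,I_d}]\big)_{\gamma,d}$. We have two bounds on $\cT$. For a unit vector $z$, \eqref{eq:CS} and Lemma \ref{lem:apriori}(b) give $\|\cJ^T\hat G\iota_\gamma(I\otimes z)\|_\HS\pk\sqrt n$. Hence
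\begin{equation}\label{eq:T1}
\|\cT(Y)\|\pk\|Y\|_2\qquad\text{for all $Y$ simultaneously.}
\end{equation}
Next, let $N$ be as in Lemma \ref{lem:signs}, and suppose that the third block column of $N-I$ is zero. Then
\begin{equation}\label{eq:T2}
\|\cT(\Sigma\Lambda N)\|\pk\Psi .
\end{equation}
Indeed, this vector is a bounded sum of vectors $n^{-3/2}\sum_{c,p}\sigma_c\sigma_pt_{cp}$, where $t_{cp}=\sum_l\psi_{lc}\,\e_c^TN^{\alpha'\alpha}\hat G^{\alpha\gamma}_{pl}$. By \eqref{eq:ward}, $\sum_p\|t_{cp}\|^2\pk n/\tau$, and $\|t_{cc}\|\pk\tau^{-1/2}$ for $\alpha\le2$. For $\alpha=3$ we have $t_{cc}=0$, as $(c,c)$ is not an arc. So (C1) gives \eqref{eq:T2}.

Let $Y=\Sigma P(B-f)=\Sigma\Lambda\Delta f(1+\Delta B)$. By Lemma \ref{lem:signs}, $\|Y\|_2\pk\Theta$. Since $\mathbf g_j=-\cT(\Sigma\Lambda)-\cT(Y)$, the first claim follows. For the second claim there are two cases.

\emph{Case 1: $\sqrt\delta\le\eta$.} Then $h\le1$, and $N=(1-\bar\Delta f_0)^{-1}$ has norm $\pk1$. To see this, note that $1-\bar\Delta f_0$ is block triangular and that its upper left $2\times2$ corner is $-(\diag(\ii\tau,\omega_1)+\hat g)f_0$, to which Lemma \ref{lem:apriori}(d) applies. The third block column of $N-I=N\bar\Delta f_0$ is zero. We have
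\[
PB=\Lambda(1-\Delta f)^{-1}=\Lambda N+\Lambda N\big(Zf+\bar\Delta(f-f_0)\big)(1+\Delta B).
\]
By \eqref{eq:T1}, \eqref{eq:T2} and Lemma \ref{lem:signs}, it remains to bound $\sqrt\delta\,\|\psi\Sigma X\Sigma\psi'\|_2$ for tame $\psi,\psi'$ and a block $X$ of $N\bar\Delta$. By (C1), the off-diagonal part of $X$ contributes $\prec\sqrt\delta\|X\|_2\pk\eta\Theta$. The diagonal part contributes $\prec\max_c|X_{cc}|$. Now $N\bar\Delta=\bar\Delta+\bar\Delta f_0N\bar\Delta$. Applying Lemma \ref{lem:diagonal} and the first claim to the graph without $j$ gives $X_{cc}\pk\Psi+\Theta^2$, as needed.

\emph{Case 2: $\sqrt\delta>\eta$.} View $Y$ as a vector and write $\cT(Y)=n^{-3/2}\sum_p\sigma_pX_pY$, where the $X_p$ consist of entries of the $\hat G^{\alpha\gamma}$. Let $X$ be the matrix with block rows $X_p$. By \eqref{eq:ward}, $\|X\|_\HS^2\pk n^2/\tau$ and $\|\sum_pX_pX_p^*\|\pk n/\tau$. Let $Q$ project onto the right singular vectors of $X$ with singular value at least $\eta n$. It is independent of $\sigma$ and has rank $\pk1/(\eta^2\tau)$. Using (C3) on $1-Q$ and \eqref{eq:T1} on $Q$,
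\[
\|\cT(Y)\|\pk(\eta+\Psi)\|Y\|_2+\|QY\|_2 .
\]
Both $B$ and $f$ are even functions of $\sigma$. So $Y$ is odd, and $\E_\sigma QY=0$.

To apply (C2), write $Y=P(\hat B-\hat f)\Sigma$, where $\hat f=\Sigma f\Sigma$ is independent of $\sigma$ and $\hat B=(\hat f^{-1}-\Sigma\Delta\Sigma)^{-1}$. Flipping $\sigma_p$ changes $\Sigma$ by $\pm2\e_p\e_p^T$. By the resolvent identity, $\sqrt\delta(Y-Y^p)$ is a sum of one term $M_p(Z-Z^p)M_p'$ and three terms $M_p\e_p\e_p^TM$. Here all the factors $M_p,M_p',M$ have norm $\pk1$, and $M$ does not depend on $p$. By (C1), $\sum_p\|Z-Z^p\|_\HS^2\pk1/\tau$. For any matrix $U$, we have $\sum_p|\Tr U^*M_p\e_p\e_p^TM|^2\pk\|U\|_\HS^2$. Letting $U$ run over an orthonormal basis of the range of $Q$ gives
\[
\sum_p\|Q(Y-Y^p)\|_\HS^2\pk\delta^{-1}\big(1/\tau+\operatorname{rank}Q\big)\pk\eta^{-4}/\tau .
\]
So $\|QY\|_2\pk\eta^{-2}\Psi$ by (C2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:rows}}

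Combine Lemmas \ref{lem:diagonal} and \ref{lem:offdiagonal}, with $\eta=n^{-\eps'}K^{-C}$ for a large absolute constant $C$ and arbitrary $\eps'>0$. The term $\eta\Theta$ can then be absorbed, which gives
\begin{equation}\label{eq:quadratic}
\Theta\pk\Psi+\kappa^{-1/2}\Theta^2 .
\end{equation}
This holds at all scales in $[\tau,2]$ simultaneously, since $\Theta$ is Lipschitz in the scale with a polynomial constant. As $\Psi/\sqrt\kappa\le(n^\eps K^{C_1})^{-1/2}$ at all these scales, continuity gives $\Theta\pk\Psi$, provided that $\Theta\prec n^{-1/4}$ at scale $2$.

To check this, let $\tau=2$ and $K=1$. The blocks of $g-\bm$ and $\Delta$ with an index $3$ are $O(\beta)$. On the star, $G=(S^T)^{-1}BS^{-1}$. This matrix and $(S^T)^{-1}fS^{-1}$ have norm at most $\frac12$, so they differ by at most $\frac14\|S\Delta S^T\|_2$ in $\|\cdot\|_2$. Restrict both to $O_j$ and average over $j$. The first average is $(g^{\alpha\gamma})_{\alpha,\gamma\le2}$. The second is $\diag(m_1,-u^{-1}+\lambda^2u^{-2}R^{22}\circ W^2)$, up to $O(\beta)$ in $\|\cdot\|_2$. By (W1) and \eqref{eq:m}, this is within $\prec\beta$ of $\diag(m_1,m_2)$. So $\|g-\bm\|_2$ exceeds $\frac14\|g-\bm\|_2$ by $\prec\beta$, and $\Theta\prec\beta\le n^{-1/4}$.

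Thus $\Theta\pk\Psi$. Lemmas \ref{lem:diagonal} and \ref{lem:offdiagonal} for the graph without $j$ give $\|\e_c^T\bar\Delta\|\pk\Psi$, which proves the first claim.

For the second claim, we take expectations in the $(1,1)$ and $(2,2)$ entries of \eqref{eq:diagonal}. These involve $Z^{\alpha\gamma}$ only for $\alpha,\gamma\in\{1,3\}$. The mean of \eqref{eq:linear} over $\sigma$ is $\prec k^{-1/2}\max_y|\hat G^{\alpha\gamma}_{y\bar y}|$. This maximum is $\pk\mu$ if $\alpha$ or $\gamma$ is $3$. For $y=(j,c)$, we have $f^{23}=0$, and so
\[
G^{11}_{y\bar y}=\e_c^Tf^{22}(\Delta S^TG\iota_1\e_{\bar y})^{2}\pk\Psi+\beta,
\]
where the superscript $2$ selects the second block. The same bound holds for $\hat G$. By \eqref{eq:stability}, $\E\Omega^{11}$ and $\E\Omega^{22}$ are $\pk\kappa^{-1/2}(\Psi^2+\mu k^{-1/2})$. Finally, $\mu k^{-1/2}=1/(n\lambda\delta)$. \qed

\section{Flipping an edge}\label{sec:edge}

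In this section we pass from the rows of $\Delta$ to its operator norm.

\begin{thm}\label{thm:norm}
Assume the hypothesis of Theorem \ref{thm:rows}. If $\tau\ge n^{-1/2}$, then $\|\Delta\|\pk(n\tau^2)^{-1/4}$. If $\lambda\gtrsim1$, then $\|\Delta\|\pk(n\tau)^{-1/4}$.
\end{thm}

From now on we often suppress the block indices $1,2$, so that an entry of $G$ is a $2\times2$ matrix.

\subsection{A bound for two vertices}

\begin{lemma}\label{lem:two}
For $j\ne c$, both $\|\e_c^TR^{(j)}\Sigma_j\Sigma_c\phi^{(c)}\|$ and $\|\phi^{(j)}\Sigma_j\Sigma_c\phi^{(c)}\|$ are $\prec\delta^{-1/2}$.
\end{lemma}
\begin{proof}
We may replace $\phi$ by $\sqrt\delta\,r$. Let $\hat r$ be $r$ with both $j$ and $c$ deleted, and let $\xi_j=\hat rW\e_j$, so that $\|\xi_j\|\prec\delta^{-1/2}$. The Schur formula gives
\[
r^{(c)}=\hat r+r^{(c)}_{jj}(\e_j-\xi_j)(\e_j-\xi_j)^T,
\]
and likewise with $j$ and $c$ exchanged. Let $z$ vanish at $j$ and $c$ and be independent of $A\e_j$. By (C1) and (W2), $\|z^T\Sigma_j\hat r\|\prec\delta^{-1/2}\|z\|$ and $z^T\Sigma_j\xi_j\prec n^{-1/2}\sum_l|z_l|+k^{-1/2}\|z\|\lesssim\|z\|$. Thus $\|z^T\Sigma_jr^{(c)}\|\prec\delta^{-1/2}\|z\|$.

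Taking $z=\Sigma_cR^{(j)}\e_c$ proves the first bound. For the second, we need $\|r^{(j)}\Sigma_j\Sigma_cr^{(c)}\|\prec\delta^{-3/2}$. Taking $z=\Sigma_c\xi_c$ handles the rank one part of $r^{(j)}$. For the rest we use the randomness of $\Sigma_c$. By (C3), $\|\hat r\Sigma_j\Sigma_c\hat r\|\prec\delta^{-3/2}$, and by (C1), $\|\hat r\Sigma_c\Sigma_j\xi_j\|\prec\delta^{-1}$.
\end{proof}

\subsection{Decomposing $G$ into odd terms and a drift}

Let $\bR$ act on each $I_c$ as $R^{(c)}$. Then $L-\ii\tau=\bR^{-1}-V$, where
\[
V=\diag(\beta v,\lambda s)+V_0,\qquad V_0=\diag(-\beta^2m_1,\lambda^2/u).
\]
Let $y=(j,c)$, $e=\{j,c\}$ and $\rho_y=\e_y^TVG$. Then $G=\bR+\sum_y\bR\e_y\rho_y$. The column $\bR\e_y$ does not depend on $A_e$. The row $\e_y^Tv$ is $A_eb_y^T$, where $b_y$ is supported on $O_j$, has norm at most $1$, and does not depend on $A_e$.

Let $D_e=L-L^e$, and let $E_{11},E_{22}$ be the $2\times2$ diagonal matrix units. The matrix $\frac12A_eD_e$ is the sum of four symmetric pieces:
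\begin{enumerate}
\item[(D1)] $-\lambda E_{22}(\e_y\e_{\bar y}^T+\e_{\bar y}\e_y^T)$;
\item[(D2)] $-\beta E_{11}\sum_{z\in\{y,\bar y\}}(\e_zb_z^T+b_z\e_z^T)$;
\item[(D3)] entries $n^{-1/2}\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ between $(j,d)$ and $(c,d)$, for $d\notin e$;
\item[(D4)] entries $-\beta n^{-1/2}A_{dj}A_{dc}E_{11}$ between $(d,j)$ and $(d,c)$, for $d\notin e$.
\end{enumerate}
Define $\cK$ by $\e_y^T\cK=V_0\e_y^T+\frac12\rho_y^eD_e$. Since $G^e=G+G^eD_eG$, we have $\frac12(\rho_y+\rho_y^e)=\e_y^T\cK G$. Therefore
\begin{equation}\label{eq:decomposition}
G=\bR+\bR\cK G+\sum_yU_y,\qquad U_y=\bR\e_y\tilde\rho_y,\qquad\tilde\rho_y=\tfrac12(\rho_y-\rho_y^e)=\e_y^T(V-\cK)G .
\end{equation}
Each $U_y$ changes sign when $e$ is flipped. We call $\bR\cK G$ the \emph{drift}.

\begin{lemma}\label{lem:K}
We can write $\cK=\cK_1+\cK_2+\cK_3$ so that the following hold for every $y=(j,c)$.
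\begin{enumerate}
\item $\|\cK_1\|\pk\sqrt\delta\,\Psi$, and $\e_y^T\cK_1$ is supported on the star of $j$.
\item $\|\cK_2\|\pk n^{-1/2}$.
\item $\e_y^T\cK_3$ is supported on the star of $c$, $\|\e_y^T\cK_3\|\pk\lambda n^{-1/2}$, and $\|\e_y^T\cK_3G\|\pk\lambda\Psi$.
\end{enumerate}
Apart from its entries at $y$ and $\bar y$, the row $\e_y^T\cK$ has norm $\pk n^{-1/2}$. It is supported on the stars of $j$ and $c$.
\end{lemma}
\begin{proof}
The row $\e_y^TV$ has norm $O(\lambda)$ and is supported on $O_j\cup\{\bar y\}$. So $\|\rho_yS_l\|\pk\lambda$ for every vertex $l$, and $\|\rho_y\|\pk\lambda\tau^{-1/2}$.

On the star of $c$ we can say more. Use $VG=\bR^{-1}G-1$, together with \eqref{eq:B} and \eqref{eq:f} at the vertex $c$. This shows that $\hat\rho_y=\rho_y+\frac\lambda uA_eE_{22}\e_{\bar y}^T$ satisfies
\begin{equation}\label{eq:rho}
\|\hat\rho_yS_c\|=\|\e_j^TC_0\Delta B\|\pk\sqrt\delta\,\Psi,
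\end{equation}
by Theorem \ref{thm:rows}. Now $\rho_y^e=\hat\rho_y^e+\frac\lambda uA_eE_{22}\e_{\bar y}^T$, and $\frac12E_{22}\e_{\bar y}^TD_e=-\lambda A_eE_{22}\e_y^T$. So the term $\lambda^2/u$ in $V_0$ cancels, leaving
\[
\e_y^T\cK=-\beta^2m_1E_{11}\e_y^T+\tfrac12\hat\rho_y^eD_e .
\]

Let $\cK_1$ collect (D1) and the halves of (D3) and (D4) which read $\hat\rho_y^e$ on the star of $c$. By \eqref{eq:rho}, (D1) gives entries $\pk\sqrt\delta\,\Psi$ at $y$ and $\bar y$, and the other pieces give rows of norm $\pk n^{-1/2}\sqrt\delta\,\Psi$. So the block of $\cK_1$ with rows in $O_j$ has norm $\pk\sqrt\delta\,\Psi$. Each arc lies in only two stars, which proves 1.

Let $\cK_2$ collect (D2) and the term with $\beta^2$. Its rows are combinations of $\e_y^T,\e_{\bar y}^T,b_y^T,b_{\bar y}^T$ with coefficients $\pk\beta\lambda=n^{-1/2}$. Since $\|v\|\lesssim1$, this proves 2.

Let $\cK_3$ collect the halves of (D3) and (D4) which read $\rho^e_y$ on the star of $j$. The bound on $\|\e_y^T\cK_3\|$ follows from $\|\rho_y^eS_j\|\pk\lambda$. By \eqref{eq:ward}, so does the bound on the (D3) part of $\e_y^T\cK_3G$. For the (D4) part, \eqref{eq:B} and \eqref{eq:f} at the vertex $j$ give $S^TG_{\cdot,I_j}=(1+B\Delta)C_0^T\Sigma R^{(j)}$. Multiply this on the left by $\e_y^TV(S^T)^{-1}$, and note that $C_0$ kills the coordinate containing $b_y$. We find that the restriction of $\rho_y^e$ to $I_j$ is
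\[
O(\lambda)\,\e_c^TR^{(j)}+z^T\phi^{(j)}\qquad\text{with }\|z\|\pk\lambda .
\]
By Lemmas \ref{lem:two} and \ref{lem:apriori}(c), the (D4) part of $\e_y^T\cK_3G$ has norm $\pk\beta n^{-1/2}\lambda\delta^{-1/2}\tau^{-1/2}\le\lambda\Psi$.
\end{proof}

\subsection{Bounding the drift}

In view of (C4), we use the norm $\|Y\|_*=\|\cE Y\|+n^{-1}\|Y^\Gamma\|$. It is at most $2\max_{i,l}\|Y_{il}\|$.

\begin{lemma}\label{lem:drift}
We have $\|\bR\cK G\|_*\pk\Psi\tau^{-1/2}$. If $\lambda\gtrsim1$, then $\|\bR\cK G\|_*\pk\Psi$.
\end{lemma}
\begin{proof}
The rows of $\bR_{O_i,\cdot}$ have disjoint supports, so $\|\bR_{O_i,\cdot}\|\prec\delta^{-1/2}$. With \eqref{eq:ward}, this gives $\|\bR\cK_1G\|_*\pk\Psi\tau^{-1/2}$ and $\|\bR\cK_2G\|_*\pk\Psi/\sqrt\delta$.

For $\cK_3$, we have $n^{-1}\|(\bR\cK_3G)^\Gamma\|\le n^{-1}\|\bR\|\,\|\cK_3G\|_\HS\pk\Psi/\sqrt\delta$. The rows of $\cK_3$ in $I_c$ are supported on the star of $c$ and have total Hilbert--Schmidt norm $\pk\lambda$. So, for unit vectors $z$ and $z'$,
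\[
|z^*\cE(\bR\cK_3G)z'|\le n^{-1}\|(I\otimes z^*)\bR\cK_3\|_\HS\|G(I\otimes z')\|_\HS\pk\frac\lambda{n\delta}\sqrt{\frac n\tau}\le\frac\Psi{\sqrt\delta}.
\]
As $\delta\ge\tau$, the first claim follows.

Now let $\lambda\gtrsim1$. We only need to improve the bound for $Y=\cK_1G$. By Lemma \ref{lem:K} and Lemma \ref{lem:apriori}(a),(f), both $\|Y_{jl}\|$ and $\|\sum_lR^{\alpha\gamma}_{lj}Y_{jl}\|$ are $\pk\Psi$. Partial transposition turns $R\otimes I$ into a right factor. Hence $\|(R\otimes I)Y\|_*\pk\Psi$.

It remains to compare $R\otimes I$ with $\bR$. On the rows which are arcs, $R^{(c)}=R-R\e_cR_{cc}^{-1}\e_c^TR$ gives $\|(R\otimes I-\bR)_{O_i,\cdot}\|\prec n^{-1/2}$, which contributes $\pk\Psi^2$. We must also discard the rows $(c,c)$ of $(R\otimes I)Y$. In the partial transpose they form the block diagonal, so discarding them at most doubles the norm. In the partial trace they contribute a matrix whose rows have norm $\pk n^{-1}\Psi\tau^{-1/2}$, and whose norm is therefore $\pk\Psi^2$.
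\end{proof}

\subsection{Proof of Theorem \ref{thm:norm}}

We apply Lemma \ref{lem:stein} to $\cE Y$ and to $n^{-1}Y^\Gamma$, where $Y=G-\diag(m_1,m_2)$ is decomposed by \eqref{eq:decomposition} with $U_e=U_y+U_{\bar y}$. By (W1), $\|\bR-\diag(m_1,m_2)\|_*\prec1/k$. So $\gamma_0$ is given by Lemma \ref{lem:drift}.

\emph{The parameter $\gamma_2$.} Apply Lemma \ref{lem:apriori}(a) to $G^e$ and use (D1)--(D4). For any vertex $i$ and any vector $\psi$,
\[
\sum_e\|(G^eD_e\psi)_{O_i}\|^2\pk\sum_{y=(j,c)}\Big(|\psi_y|^2+|b_y^T\psi|^2+\tfrac1n\|\psi_{O_j\cup I_j}\|^2\Big)\lesssim\|\psi\|^2 .
\]
So $X_e=G^e-G=G^eD_eG$ satisfies $\sum_e\|(X_e)_{il}z\|^2\pk\|G(\e_l\otimes z)\|^2$. For any $X$, we have $\|(\cE X)z\|^2\le\frac1n\sum_i\|X_{ii}z\|^2$ and $\|X^\Gamma(z_i)_i\|^2\le n\sum_{i,l}\|X_{il}z_i\|^2$. By \eqref{eq:ward} and $X_e^T=X_e$, we may take $\gamma_2\pk\tau^{-1/2}$ in both applications.

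\emph{The parameter $\gamma_1$.} For $y=(j,c)$, let $\xi_y=R^{(c)}\e_j$, and let $M_y$ be the matrix with entries $M_y(l,d)=\tilde\rho_y(l,d)$. Then
\[
\cE U_y=\tfrac1n\e_c\,\xi_y^TM_y,\qquad U_y^\Gamma(z_i)_i=\Big(M_y\sum_i\xi_y(i)z_i\Big)\otimes\e_c .
\]
We have $\|\xi_y\|^2\prec1/\delta$ and $\|M_y\|_\HS^2\pk\delta/\tau$. Since $\|V-\cK\|\pk\sqrt\delta$, \eqref{eq:ward} gives $\|\sum_yM_y^*M_y\|\pk n\delta/\tau$. Let $\tilde U_y$ be either $n\cE U_y$ or $U_y^\Gamma$. The sum $\sum_y\tilde U_y\tilde U_y^*$ is block diagonal in $c$. Hence both this sum and $\sum_y\tilde U_y^*\tilde U_y$ have norm $\pk n/\tau$, and $\gamma_1\pk\Psi$.

If $\lambda\gtrsim1$, we claim that both sums have norm $\pk n$, so that $\gamma_1\pk n^{-1/2}$. By Lemma \ref{lem:K},
\[
\tilde\rho_y=(t_y\e_y^T+t_y'\e_{\bar y}^T+z_y^T)G,\qquad |t_y|+|t'_y|\pk1,\qquad\|z_y^T|G|^{1/2}\|\pk n^{-1/2}.
\]
Also $\xi_y=R\e_j+R\e_c\,\eps_y$ with $\eps_y\prec n^{-1/2}$.
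\begin{enumerate}
\item For the partial trace, fix $j$. By Lemma \ref{lem:apriori}(a),(f), the vectors $\xi_y^TM_y$ with $y\in O_j$ are the rows of a matrix of norm $\pk1$, up to errors of norm $\pk n^{-1/2}$ each. This bounds both sums.
\item For the partial transpose, we use $\|S_i^TGS_l\|\pk1$ and $\|z_y^TG\|\pk1$. They give $\|\sum_{y\in I_c}M_yM_y^*\|\pk n$ and $\|\sum_{y\in O_j}M_y^*M_y\|\pk n$. The former bounds $\sum\tilde U_y\tilde U_y^*$. For a unit vector $z=(z_i)_i$, let $\hat z_j=\sum_iR_{ij}z_i$, so that $\sum_j\|\hat z_j\|^2\lesssim1$. Then
\[
\sum_y\|U_y^\Gamma z\|^2\prec\sum_{y=(j,c)}\Big(\|M_y\hat z_j\|^2+\tfrac1n\|M_y\hat z_c\|^2\Big)\pk n+1/\tau\lesssim n .
\]
\end{enumerate}

\emph{Conclusion.} Lemma \ref{lem:stein} gives $\|Y\|_*\pk(n\tau^2)^{-1/4}$ when $\tau\ge n^{-1/2}$, and $\|Y\|_*\pk(n\tau)^{-1/4}$ when $\lambda\gtrsim1$. By (C4), \eqref{eq:ward} and Lemma \ref{lem:apriori}(b), $\|\Delta\|\pk\|Y^{(j)}\|_*+\Psi+\mu$. Finally, $\mu\le(n\tau^2)^{-1/4}$ always, and $\mu\lesssim n^{-1/2}$ when $\lambda\gtrsim1$. \qed

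\section{Proof of the local law}\label{sec:local}

We now prove Theorem \ref{thm:local}. Start from $\tau_1=1$, and let $K$ be a sufficiently small power of $n$. As long as the bound of Theorem \ref{thm:norm} is $o(1)$, that theorem shows that if $\tau_1$ is good then so is $\tau_1/K$. We repeat this a bounded number of times.

In case (II), this shows that $n^{-1+\theta}$ is good, and we apply Theorem \ref{thm:rows} with $K=1$. In case (I), it shows that $n^{-1/2+c_0}$ is good, since $n\tau\kappa\ge n\tau^2$. We then apply Theorem \ref{thm:rows} once more, with $K=n^{2c_0}$. For $\tau\ge n^{-1/2-c_0}$ we have $n\tau\kappa\ge n^{1/20}$. So if $c_0$ is a small enough absolute constant, the hypothesis of Theorem \ref{thm:rows} holds and every factor $K^C$ is at most $n^{1/20}$. This proves the first two estimates.

For the third, we use (C2). Let $z_1,z_2,\dots$ be the eigenvalues of $GD_e$. Since $L-tD_e-\ii\tau$ is invertible for $0\le t\le1$, we have $\pi n^2(\cN^e-\cN)=\sum_l\arg(1-z_l)$ with the principal branch. We also have $\arg(1-z)+\im z\lesssim|z|^2$. By Schur's inequality, (D1)--(D4) and Lemma \ref{lem:apriori}(a),
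\[
\sum_l|z_l|^2\le\||G|^{1/2}D_e|G|^{1/2}\|_\HS^2\pk1 .
\]
The pieces (D1) and (D2) contribute $\pk1$ to $\Tr GD_e$. The pieces (D3) and (D4) contribute bounded multiples of $n^{-1/2}\Tr X_{jc}$, where $X$ is $G^{12}$, $G^{21}$ or $sG^{11}s$. Now $\Tr X_{jc}$ is the $(j,c)$ entry of $\sum_dX_{I_d,I_d}$, and $\|X_{I_d,I_d}\|_\HS^2\pk n/\delta$ by \eqref{eq:CS}. Therefore $\sum_e|\cN^e-\cN|^2\pk1/(n^2\delta)$, and (C2) gives the third estimate. \qed

\section{The spectrum of the singular values near zero}\label{sec:zero}

\subsection{The measures $\nu_t$}

Let $\mathfrak m_t(z)=\int\nu_t(dx)/(x-z)$. We use the following facts from \cite{Bi}: $\mathfrak m_t(z)=\mathfrak m_0(z+t\mathfrak m_t(z))$, $|\mathfrak m_t|\le t^{-1/2}$, and for $t>0$ the function $\mathfrak m_t$ extends continuously to $\mathbb R$, where $\frac1\pi\im\mathfrak m_t$ is the density of $\nu_t$. The generating function $\mathcal B=-z\mathfrak m_0$ of the moments of $\nu_0$ satisfies $\mathcal B=1+z^{-2}\mathcal B^3$, by the recurrence in \cite{CP20}. So $m=\mathfrak m_t(z)$ solves
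\begin{equation}\label{eq:nu}
-\frac1m=z+tm+\frac m{1-m^2},\qquad\text{that is,}\qquad z=\frac1{m^3-m}-tm .
\end{equation}

\begin{lemma}\label{lem:potential}
Let $t>0$ and $x\in\mathbb R$. Any solution $m\in\C^+$ of \eqref{eq:nu} at $z=x$ equals $\mathfrak m_t(x)$. Moreover, for $z\in\C^+$ and $m=\mathfrak m_t(z)$,
\[
\frac{\ii\pi}2+\int\log(z-x')\,\nu_t(dx')=\log\Big(-\frac1m\Big)+\frac12\log(m+1)+\frac12\log(m-1)+\frac{m^2}{1-m^2}+\frac{tm^2}2 .
\]
As $z\to x$, the imaginary part of the left side tends to $\pi(\frac12+\nu_t(x,\infty))$.
\end{lemma}
\begin{proof}
For $z\in\C^+$, \eqref{eq:nu} is a fixed point equation for a holomorphic self-map of $\C^+$ other than the identity, so it has only one solution in $\C^+$. A solution in $\C^+$ at $z=x$ persists for nearby $z$, which proves the first claim. Both sides of the identity have $z$-derivative $-m$, and their difference tends to $0$ as $z\to\ii\infty$.
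\end{proof}

\begin{lemma}\label{lem:difference}
For all $x>0$, $|\tilde F_n(x)-F(x)|\lesssim(1+x^{-2/3})/n$.
\end{lemma}
\begin{proof}
At fixed $z$, the $t$-derivative of the right side in Lemma \ref{lem:potential} is $-m^2/2$. Thus $\partial_t\nu_t[-x,x]=\frac1\pi\im\mathfrak m_t(x)^2$. This vanishes if $m=\mathfrak m_t(x)$ is real, and is bounded if $|m|\le2$. Otherwise, the imaginary part of the second form of \eqref{eq:nu} gives $t\lesssim|m|^{-4}$, and then $x\lesssim|m|^{-3}$. Now integrate over $0<t\le1/n$.
\end{proof}

\begin{lemma}\label{lem:profile}
We have $\sqrt n\,\tilde F_n(n^{-3/4}\xi)\to\Phi(\xi)$ uniformly on bounded sets, and $\Phi'(\xi)=\frac1\pi q^{1/4}\sqrt{3+q}$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:det} with $\tau\to0$ and Lemma \ref{lem:potential}, $n^{-1/4}\mathfrak m_{1/n}(n^{-3/4}\xi)$ stays in a compact subset of $\C^+$ when $\xi$ is bounded. By \eqref{eq:nu}, each limit point $\omega$ solves
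\[
\xi=\omega^{-3}-\omega .
\]
The quartic $\omega^4+\xi\omega^3-1$ has a positive root and a negative root, so it has at most one root in $\C^+$. Hence the rescaled densities converge locally uniformly to $\frac2\pi\im\omega$.

Write $\omega=q^{1/4}e^{\ii\vartheta}$. The imaginary part of the equation gives $q=1-4\cos^2\vartheta$. The real part gives $\xi=-2q^{-3/4}(1+q)\cos\vartheta$. So $\cos\vartheta=-\frac12\sqrt{1-q}$, $\sin\vartheta=\frac12\sqrt{3+q}$, and $\xi=q^{-3/4}(1+q)\sqrt{1-q}$, which is a decreasing bijection from $(0,1]$ to $[0,\infty)$. Since $\omega\,d\xi=\frac12d(3\omega^{-2}-\omega^2)$,
\[
\frac2\pi\int_0^\xi\im\omega=-\frac1\pi\big(3q^{-1/2}+q^{1/2}\big)\sin2\vartheta=\Phi(\xi).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}

On bounded sets, $\sqrt nF(n^{-3/4}\xi)\to\Phi_0(\xi)$ uniformly. By Lemma \ref{lem:difference}, $\sqrt n\,|\tilde F_n-F|(n^{-3/4}\xi)\lesssim\xi^{-2/3}+n^{-1/2}$. With Lemma \ref{lem:profile}, this shows that $\sqrt n\,(\tilde F_n-F)(n^{-3/4}\xi)\to\Phi(\xi)-\Phi_0(\xi)$ uniformly on $[0,\infty)$, and that the limit vanishes at infinity. By Theorem \ref{thm:corrected} and the Borel--Cantelli lemma, we may replace $\tilde F_n$ by $F_n$ with probability $1$.

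It remains to maximize $|\Phi_0-\Phi|$, which vanishes at $0$ and at infinity. Taking sixth powers, $\Phi'=\Phi_0'$ becomes $(3+q)^3(1+q)^2(1-q)=27$. The left side is strictly log-concave, equals $27$ with positive derivative at $q=0$, and vanishes at $q=1$. So there is exactly one critical point, $q=q_*$. At this point,
\[
\Phi_0-\Phi=\frac{9\sqrt3}{2\pi\sqrt{q_*}(3+q_*)}-\frac{3\sqrt3}{2\pi\sqrt{q_*}(1+q_*)}=\frac{3\sqrt{3q_*}}{\pi(1+q_*)(3+q_*)},
\]
which completes the proof. \qed

\appendix
\section{The Deterministic Equation is Stable}\label{app:det}

Here we prove Lemma \ref{lem:det}. Write $m=m_1$.

\paragraph{Existence.}
The map $m\mapsto-1/(\omega_1+m_2)$ sends $\C^+$ into $\{|m|\le1/\tau\}$, and it sends bounded subsets of $\C^+$ into compact subsets of $\C^+$. By the Earle--Hamilton theorem, it has a unique fixed point.

From \eqref{eq:m} we get $\omega_1m_1=\omega_2m_2=-1-m_1m_2$. Thus $\varrho=\sqrt{m_1m_2}\in\C^+$ satisfies $\zeta\varrho=-1-\varrho^2$, which means that $\varrho=\langle(W-\zeta)^{-1}\rangle$. Hence $|m_1m_2|<1$ and $\langle R^{11}\rangle=\omega_2\varrho/\zeta=m_1$. Similarly $\langle R^{22}\rangle=m_2$, and $\langle R^{12}\rangle=0$ by parity.

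\paragraph{Sizes.}
Let $\varphi(u)=1/(u(\lambda^2-u^2))$. Equation \eqref{eq:m} reads $\mathcal P(m)=0$, where
\[
\mathcal P(m)=\omega_1+\frac{\ii\tau}{um}+\lambda^2\varphi(u)=\omega_1+\frac{\lambda^2-\ii\tau u}{m(\lambda^2-u^2)} .
\]
Its imaginary part is
\begin{equation}\label{eq:imP}
\tau+\beta^2\im m+\tau\re\frac1{um}+\lambda^2\im\varphi(u)=0 .
\end{equation}
If $|m|$ is large, then \eqref{eq:imP} gives $\beta^2\lesssim\lambda^2|m|^{-4}$, and $\mathcal P(m)=0$ gives $\omega_1\lesssim\delta|m|^{-2}$. So $h+\tau+\beta^2\lesssim\delta|m|^{-2}$, while admissibility gives $h+\tau+\beta^2\ge\delta/2$. Hence $|m|\lesssim1$, and $\omega_1\lesssim\delta$. Since $\re(-\ii\tau u)\ge0$, we have
\[
\lambda^2+\tau|u|\asymp|\lambda^2-\ii\tau u|=|\omega_1m(\lambda^2-u^2)|\lesssim|m|(\lambda^2+\tau|u|).
\]
So $|m|\asymp|u|\asymp1$. The formula for $m_2$ and the bound $|m_1m_2|<1$ give $|m_2|\asymp1$. Finally, $|\omega_1|\asymp|\omega_2|=|\lambda^2-\ii\tau u|/|u|\asymp\delta$.

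\paragraph{Stability.}
Note that $\im m_2\gtrsim\im m$. Regard $T(m)=\langle R^{11}\rangle$ as a holomorphic self-map of $\C^+$, through the dependence of $\omega_1$ and $\omega_2$ on $m$. Then $T(m_1)=m_1$ and $T'(m_1)=\chi$. It suffices to prove the remaining bounds along sequences with $n\to\infty$ in which $m,\lambda,h,\tau$ converge. There are two cases.

\emph{Case 1: the limit of $m$ is not real.} Then $\im\omega_2\gtrsim\delta$. So $\arg\omega_2$, and hence $\arg\zeta$, stay away from $0$ and $\pi$, and $\im\zeta\gtrsim\delta$. Suppose that $\chi\to1$. By Montel's theorem and the Schwarz lemma, $T$ would converge to the identity. This is impossible, because admissibility gives $|T(\ii t)|^2\le|\omega_2/\omega_1|\le C$ for all $t\ge1$.

\emph{Case 2: the limit $m_*$ of $m$ is real.} Then $\tau\to0$, as $\im(-1/m)\ge\tau$. By \eqref{eq:imP}, $\im\varphi(u)<0$ eventually. So $\varphi'=(3u^2-\lambda^2)\varphi^2$ has a nonpositive limit, and $3m_*^2\le\lambda^2$ in the limit. Thus $\lambda\gtrsim1$ and $\beta\to0$. In the limit, $h=\lambda^2|\varphi(m_*)|\ge a/\lambda$. This forces $\lambda=1$, $h\to a$ and $m_*=-1/\sqrt3$. Then $\varrho^2\to\frac12$, so $\zeta^2\to\frac92$ and $\zeta$ stays away from $[-2,2]$.

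The function $\varphi$ has a nondegenerate local maximum $-a$ at $m_*$. Expanding $\mathcal P(m)=0$ there gives, for a constant $c>0$,
\[
(c+o(1))(u-m_*)^2=h-a+(4+o(1))\ii\tau+O(1/n).
\]
Since $\kappa\ge n^{-1/2}$, it follows that $\im m\asymp|\mathcal P'(m)|\asymp\sqrt\kappa$. Differentiating $\mathcal P(m)=0$ and $T(m)=m$ with respect to $h$ gives $1-\chi=-\mathcal P'(m)\langle(R^{11})^2\rangle$. The last factor has a positive limit, so $|1-\chi|\asymp\sqrt\kappa$. \qed

\end{document}
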